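\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Nullstellensatz for norm closures]{A Nullstellensatz for norm closures of ideals of matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

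\begin{abstract}
Pink described the closure of an ideal of $\CC[z_1,\ldots,z_d]$ in the $\ell^1$-norm of the coefficients when $d\le 2$, and he suggested that his formula might hold for all $d$. We show that it fails for every $d\ge3$, that it holds up to the power $\lceil d/2\rceil$, and that this exponent is optimal. We compute the closure of every ideal for $d=3$ and find all closed principal ideals for every $d$. For the supremum norm on the polydisc we prove the formula in all dimensions. The descriptions of closures extend to left ideals of matrix polynomials. This extension passes through submodules, as in Cimpri\v c's matrix version of the Real Nullstellensatz.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Pink's Nullstellensatz}
Let $R=\CC[z_1,\ldots,z_d]$, let $\DD$ be the open unit disc and $\TT$ its boundary, and put $\Delta=\overline{\DD}^d$. For $g=\sum_l g_lz^l\in R$ we consider the \textit{Wiener norm} and the \textit{supremum norm},
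$$\|g\|_1=\sum_l|g_l|,\qquad \|g\|_\infty=\max_\Delta|g|.$$
Both are submultiplicative. Closures are always taken inside $R$, $R^n$ or $M_n(R)$. The zero set of an ideal $I$ in $\CC^d$ is denoted by $Z(I)$.

For $a\in\Delta$ put $J(a)=\{j \mid |a_j|=1\}$. For $k\ge1$ let $\fn_{a,k}$ be the ideal generated by
$$z_j-a_j\quad (j\in J(a))\qquad\text{and}\qquad (z_j-a_j)^k\quad (j\notin J(a)).$$
The \textit{local hull} of an ideal $I$ is
$$\widetilde I=\bigcap_{a\in\Delta}\ \bigcap_{k\ge1}\,(I+\fn_{a,k}).$$
It records the values at all points of $\Delta$, together with the derivatives in those variables that lie in the open disc. Pink \cite{pink} proved the strong Nullstellensatz for $\|\cdot\|_1$-closed ideals and asked for an algebraic description of the closure itself. In our notation his answer reads as follows.

\begin{mainthm}[{\cite[Theorem 1.10]{pink}}]
\label{thma}
If $d\le2$ or if $Z(I)\cap\Delta$ is finite, then the $\|\cdot\|_1$-closure of $I$ is $\widetilde I$.
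\end{mainthm}

Pink writes that he is tempted to conjecture this without any condition on $I$ or $d$. We know of no later result on the question. It is settled in subsection \ref{sub14}. Our other results are stated in subsections \ref{sub13}, \ref{sub15} and \ref{sub16}.

\subsection{Local hulls of submodules}
Put $M=R^n$. For a submodule $N$ of $M$ we define $\widetilde N=\bigcap_{a,k}(N+\fn_{a,k}M)$. For a prime ideal $\fp$ we write
$$N_{(\fp)}=\{\bff\in M\mid c\bff\in N\text{ for some }c\in R\setminus\fp\}.$$

\begin{rem}
\label{remclosed}
The ideal $\fn_{a,k}$ is the common kernel of finitely many functionals $g\mapsto\partial^\gamma g(a)$, where $\gamma_j=0$ for $j\in J(a)$. They are $\|\cdot\|_\infty$-continuous by Cauchy's estimates. Every subspace containing $\fn_{a,k}M$ is therefore closed. It follows that $\widetilde N$ contains the closure of $N$ in either norm.
\end{rem}

\begin{rem}
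\label{remkrull}
Let $\fm_a$ be the maximal ideal of $a$ and let $\fn_a$ be generated by the $z_j-a_j$ with $j\in J(a)$. Then $\fn_a+\fm_a^{dk}\subseteq\fn_{a,k}\subseteq\fn_a+\fm_a^k$. By Krull's intersection theorem,
$$\widetilde N=\bigcap_{a\in\Delta}(N+\fn_aM)_{(\fm_a)}.$$
\end{rem}

\subsection{Nullstellensatz for the supremum norm}
\label{sub13}
For the supremum norm, Pink's formula holds without restrictions. The proof is in Section \ref{sec7}.

\begin{mainthm}
\label{thmb}
For $P_1,\ldots,P_m,Q\in M_n(R)$ the following are equivalent:
\begin{enumerate}
\item Whenever $a\in\Delta$, $k\ge1$ and $\bfv\in R^n$ satisfy $P_1\bfv\equiv\cdots\equiv P_m\bfv\equiv0$ modulo $\fn_{a,k}$, also $Q\bfv\equiv0$ modulo $\fn_{a,k}$.
\item $Q$ lies in the $\|\cdot\|_\infty$-closure of the left ideal generated by $P_1,\ldots,P_m$.
\end{enumerate}
In particular, the $\|\cdot\|_\infty$-closure of every ideal $I$ of $R$ is $\widetilde I$.
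\end{mainthm}

At a point $a\in\TT^d$, condition (1) says that $\bigcap_i\ker P_i(a)\subseteq\ker Q(a)$.

\subsection{Nullstellensatz for the Wiener norm}
\label{sub14}
Theorem \ref{thmc} shows that the formula of Theorem \ref{thma} is valid for all ideals only when $d\le2$, and it gives the optimal substitute.

\begin{mainthm}
\label{thmc}
Put $e=\lceil d/2\rceil$.
\begin{enumerate}
\item Let $P_1,\ldots,P_m\in M_n(R)$. Suppose that a matrix $Q$ and scalar matrices $c_1,\ldots,c_{e-1}\in R$ all satisfy condition (1) of Theorem \ref{thmb}. Then $c_1\cdots c_{e-1}Q$ lies in the $\|\cdot\|_1$-closure of the left ideal generated by $P_1,\ldots,P_m$. In particular, the $\|\cdot\|_1$-closure $\overline I$ of every ideal $I$ of $R$ satisfies
$$\widetilde I^{\,e}\subseteq\overline I\subseteq\widetilde I.$$
\item For every $d\ge3$ there are a $\|\cdot\|_1$-closed principal ideal $I$ and a polynomial $q\in\widetilde I$ such that $q^{e-1}\notin I$.
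\end{enumerate}
\end{mainthm}

Claim (1) is proved in Section \ref{sec7}. Claim (2) is Example \ref{mainex} below.

\subsection{Closed principal ideals}
\label{sub15}
A polynomial is \textit{stable} if it has no zeros in $\DD^d$. An irreducible variety is \textit{toral} if its points on the torus are Zariski dense in it; see \cite{ams}. An irreducible polynomial $q$ is toral if $Z(q)$ is. In this case let $\kappa(q)$ be the generic rank of the logarithmic Gauss map
$$Z(q)\dashrightarrow\mathbb P^{d-1},\qquad z\mapsto[z_1\partial_1q:\cdots:z_d\partial_dq].$$
It counts the nonzero principal curvatures of $Z(q)\cap\TT^d$ at a generic point, in the angular coordinates. The next result is proved in Section \ref{sec8}.

\begin{mainthm}
\label{thmd}
Let $q_1,\ldots,q_r$ be pairwise non-associate irreducible polynomials and let $k_1,\ldots,k_r\ge1$. The following are equivalent:
\begin{enumerate}
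\item The ideal $(q_1^{k_1}\cdots q_r^{k_r})$ is $\|\cdot\|_1$-closed.
\item Every stable $q_i$ is toral and satisfies $k_i\le1+\kappa(q_i)/2$.
\end{enumerate}
\end{mainthm}

\begin{ex}
\label{mainex}
Let $d\ge3$ and
$$q=\prod_{j=1}^d(1-z_j)\cdot\sum_{j=1}^d\frac{1+z_j}{1-z_j}.$$
For $d=3$ this is $3-(z_1+z_2+z_3)-(z_1z_2+z_1z_3+z_2z_3)+3z_1z_2z_3$.

The sum has positive real part on $\DD^d$, so $q$ is stable. The polynomial $q$ has degree one in each variable and no factor $1-z_j$, and its zero set is a hyperplane in the coordinates $(1+z_j)/(1-z_j)$. So $q$ is irreducible.

Put $z_j=e^{i\theta_j}$ and $x_j=\cot(\theta_j/2)$. Then $q$ vanishes on the real hypersurface $G:=\sum_jx_j=0$, so it is toral. The Hessian of $G$ in $\theta$ is diagonal, with $G_j=-(1+x_j^2)/2$ and $G_{jj}=x_j(1+x_j^2)/2$. Where $G=0$ and no $x_j$ vanishes, the bordered Hessian determinant is
$$-\prod_jG_{jj}\cdot\sum_j\frac{G_j^2}{G_{jj}}=-\frac12\prod_jG_{jj}\cdot\sum_j\frac1{x_j}.$$
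This is nonzero at $x=(1,\ldots,1,1-d)$. Hence $\kappa(q)=d-1$. By Theorem \ref{thmd}, the ideal $I=(q^e)$ with $e=\lceil d/2\rceil$ is $\|\cdot\|_1$-closed.

It remains to check that $q\in\widetilde I$. Let $a\in\Delta$, put $J=J(a)$, and let $z'$ denote the variables outside $J$. If $q(a)\ne0$, then $I_{(\fm_a)}=R$. Suppose that $q(a)=0$. For $r<1$ the functions $q(ra_J,z')$ have no zeros in the open polydisc, so Hurwitz's theorem gives $q(a_J,z')\equiv0$. This means $q\in\fn_a$. By Remark \ref{remkrull}, $q\in\widetilde I$, while $q^{e-1}\notin I$.
\end{ex}

\subsection{Three variables}
\label{sub16}
For $d=3$, curved toral surfaces account for the whole difference between the two closures. The proof is in Section \ref{sec8}.

\begin{mainthm}
\label{thme}
Let $d=3$. For $P_1,\ldots,P_m,Q\in M_n(R)$ the following are equivalent:
\begin{enumerate}
\item Condition (1) of Theorem \ref{thmb} holds. Moreover, whenever $q$ is an irreducible toral polynomial with $\kappa(q)=2$ and $\bfv\in R^n$ satisfies $P_1\bfv\equiv\cdots\equiv P_m\bfv\equiv0$ modulo $q^2$, also $Q\bfv\equiv0$ modulo $q^2$.
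\item $Q$ lies in the $\|\cdot\|_1$-closure of the left ideal generated by $P_1,\ldots,P_m$.
\end{enumerate}
\end{mainthm}

For $d\ge4$ we do not obtain an exact formula for the $\|\cdot\|_1$-closure of an arbitrary ideal.

\subsection{Methods and earlier work}
The form of our matrix statements and their reduction to submodules come from Cimpri\v c's matrix versions of Hilbert's and of the Real Nullstellensatz \cite{c1,c2}; see also \cite{c3}. There, left ideals are replaced by submodules, a submodule is tested at one prime ideal at a time, and a real prime is then replaced by its dense set of real points. Here closedness takes the role of reality. Our main step, Theorem \ref{mainprime}, describes what a closed submodule can look like at a prime. That associated primes of a closed ideal are closed was shown by Gelca \cite{gelca}, who studied the Hardy norm.

The influence of curvature is well known in spectral synthesis on $\RR^d$. The functionals behind Example \ref{mainex} are those of Schwartz's example on the sphere \cite{sch1}. The exponent $\lceil d/2\rceil$ occurs for spheres in \cite{var}, and smooth hypersurfaces were studied by Domar \cite{domar} and M\"uller \cite{mul}. Our $L^2$-estimate in Section \ref{sec5} is the Beurling--Pollard argument \cite{pol}. These works deal with two-sided spectra. In Pink's problem only nonnegative exponents are allowed, the ideal is arbitrary, and its zero set may meet every face of the polydisc. Sections \ref{sec3} to \ref{sec6} deal with these features.

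\section{Closed and prime submodules}
\label{sec2}

This section contains the algebraic part of the argument. A left ideal of $M_n(R)$ consists of the matrices whose rows lie in a fixed submodule of $M$, and this correspondence commutes with closures. We write $\langle\bff,\bfv\rangle=\sum_if_iv_i$ and $(N:\bff)=\{c\in R\mid c\bff\in N\}$.

\begin{lem}
\label{dual}
Let $N$ be a submodule of $M$, let $\bff\in M$, and let $q\in R$ be irreducible.
\begin{enumerate}
\item $\bff\in N+\fn_{a,k}M$ iff $\langle\bff,\bfv\rangle\in\fn_{a,k}$ for all $\bfv$ with $\langle N,\bfv\rangle\subseteq\fn_{a,k}$.
\item $\bff\in(N+q^2M)_{((q))}$ iff $\langle\bff,\bfv\rangle\in(q^2)$ for all $\bfv$ with $\langle N,\bfv\rangle\subseteq(q^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both claims the direct implication is clear.

(1) The algebra $A=R/\fn_{a,k}$ is a tensor product of algebras $\CC[x]/(x^l)$. It therefore has a linear functional $\tau$ such that $(x,y)\mapsto\tau(xy)$ is nondegenerate. If $\bff\notin N+\fn_{a,k}M$, then some functional $\tau(\langle\cdot,\bfv\rangle)$ on $A^n$ vanishes on $N$ but not at $\bff$. Since $N$ is a submodule, $\langle N,\bfv\rangle=0$ in $A$.

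(2) Localize at $(q)$. Over this discrete valuation ring there are coordinates $\ell_1,\ldots,\ell_n$ in which $N+q^2M$ is given by conditions $q^{\nu_i}\mid\ell_i$ with $\nu_i\le2$. If $\bff$ violates the $i$-th condition, we obtain $\bfv$ by clearing the denominators of $q^{2-\nu_i}\ell_i$.
\end{proof}

\begin{lem}
\label{assoc}
If $\bff\notin N$, then $(N:b\bff)$ is a proper prime ideal for some $b\in R$.
\end{lem}

\begin{proof}
Take an associated prime of the nonzero module $(N+R\bff)/N$.
\end{proof}

Let $\fp\ne R$ be a prime ideal. Put $V=Z(\fp)$ and $X=V\cap\Delta$. For $S\subseteq\{1,\ldots,d\}$ let $z_S=(z_j)_{j\in S}$, and put
$$\fp_S=\fp\cap\CC[z_S],\qquad X_S=\{a\in X\mid J(a)=S\}.$$
Let $W_S\subseteq\CC^S$ be the zero set of $\fp_S$ and let $d_S$ be its dimension. Thus $W_S$ is the Zariski closure of the projection of $V$, and $\fp_\emptyset=0$.

The following result passes from points to primes.

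\begin{prop}
\label{fibre}
If $X_S$ is Zariski dense in $V$, then $\widetilde N\subseteq(N+\fp_SM)_{(\fp)}$.
\end{prop}

\begin{proof}
Pick $\bff\in\widetilde N$. Put $B=\CC[z_S]/\fp_S$ and $E=M/(N+\fp_SM)$, and let $E'\subseteq E$ be the submodule generated by $\bff$. By generic freeness \cite[Theorem 14.4]{eis}, $E/E'$ becomes free over $B$ after inverting some $b\in\CC[z_S]\setminus\fp_S$. Choose $a\in X_S$ with $b(a)\ne0$. Tensoring with the residue field of $B$ at $a_S$ gives an injection
$$E'/\fn_aE'\to E/\fn_aE=M/(N+\fn_aM).$$
By Remark \ref{remkrull}, this map becomes zero after localization at $\fm_a$. So $E'/\fn_aE'$ vanishes at $\fm_a$, and by Nakayama's lemma so does $E'$. Thus $c\bff\in N+\fp_SM$ for some $c$ with $c(a)\ne0$. Since $a\in V$, we have $c\notin\fp$.
\end{proof}

\section{Boundary points of a prime}
\label{sec3}

Here we describe $X$ outside a proper subvariety of $V$.

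Let $S\ne\emptyset$, let $W\subseteq\CC^S$ be an irreducible toral variety of dimension $m$, and let $y\in W\cap\TT^S$ be a smooth point of $W$. Near $y$ we use complex coordinates $\theta$ with $z_j=e^{i\theta_j}$, in which $y$ is a real point $\theta^0$. The map $(z_j)\mapsto(1/\bar z_j)$ sends $W\cap(\CC^*)^S$ to an irreducible variety of the same dimension that contains $W\cap\TT^S$, hence to itself. In the coordinates $\theta$ this map is complex conjugation. So we can reorder the coordinates as $\theta=(t,\sigma)$, with $t\in\CC^m$, in such a way that $W$ is given near $y$ by
\begin{equation}
\label{graph}
\rho(\theta):=\sigma-\phi(t)=0,
\end{equation}
where $\phi$ is holomorphic and real for real $t$. In particular, $W\cap\TT^S$ is a real analytic manifold of dimension $m$ near $y$.

If $W$ is a hypersurface, its logarithmic Gauss map is $[\nabla\rho]$, and the rank of this map equals the rank of the Hessian of $\phi$. The generic rank $\kappa(W)\le m$ is attained on a nonempty Zariski open subset of $W$.

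Let $Y(W)$ be the set of smooth points $y$ of $W$ in $\TT^S$ for which there are numbers $\alpha_j>0$ such that
\begin{equation}
\label{positive}
\sum_{j\in S}\alpha_jv_j/y_j=0\qquad\text{for all }v\in T_yW.
\end{equation}
A condition of this kind appears in interpolation theory on the polydisc \cite{ss}.

\begin{lem}
\label{local}
Suppose that $Y=Y(W)$ is nonempty. Then $m<|S|$, and the following hold.
\begin{enumerate}
\item For $y\in Y$ there is a real vector $\xi^0$ such that all first partial derivatives of $\xi^0\cdot\rho$ are positive at $\theta^0$.
\item Every $y\in Y$ has an open neighbourhood $O$ in $\CC^S$ such that $O\cap W\cap\overline{\DD}^S\subseteq Y$.
\item Some polynomial vanishes on $\overline Y\setminus Y$ but not on all of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition \eqref{positive} says that the covector $\sum_j\alpha_jd\theta_j$ annihilates the kernel of $d\rho$. This gives $m<|S|$ and (1).

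Let $\theta=\theta'+i\theta''$ be near $\theta^0$, with all $\theta_j''\ge0$. Then
$$\im(\xi^0\cdot\rho(\theta))=\nabla(\xi^0\cdot\rho)(\theta')\cdot\theta''+O(|\theta''|^2)\ge\varepsilon|\theta''|$$
for some $\varepsilon>0$. So $\rho(\theta)=0$ forces $\theta''=0$. Since $\nabla(\xi^0\cdot\rho)$ remains positive near $\theta^0$, we get (2).

The set $Y$ is semialgebraic of dimension $m$, so $\overline Y\setminus Y$ has dimension less than $m$ \cite[Proposition 2.8.13]{bcr}. Its real Zariski closure has the same dimension \cite[Proposition 2.8.2]{bcr}. Hence its complex Zariski closure has complex dimension less than $m$. This gives (3).
\end{proof}

We return to the prime $\fp$. If $S\ne\emptyset$ and $X_S$ is Zariski dense in $V$, then $W_S$ is toral, and we put $Y_S=Y(W_S)$. We call $S$ \textit{essential} for $\fp$ if $X_S$ is Zariski dense in $V$ and either $S=\emptyset$ or $Y_S\ne\emptyset$.

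\begin{prop}
\label{cover}
Suppose that $\emptyset$ is not essential for $\fp$. Then there is $g_0\in R\setminus\fp$ with the following property: every $x\in X$ with $g_0(x)\ne0$ satisfies $x_S\in Y_S$ for some essential $S$.
\end{prop}

\begin{proof}
Let $U$ be the set of smooth points $x$ of $V$ such that, for every $S$:
\begin{itemize}
\item $x_S$ is a smooth point of $W_S$, and $T_xV\to T_{x_S}W_S$ is onto;
\item $x_S$ is not in the Zariski closure of $W_S\cap\TT^S$, unless $W_S$ is toral;
\item $x$ is not in the Zariski closure of $X_S$, unless $X_S$ is Zariski dense.
\end{itemize}
By generic smoothness, $U$ is a nonempty Zariski open subset of $V$. Choose $g_0\notin\fp$ that vanishes on $V\setminus U$.

Let $x\in X\cap U$ and $J=J(x)$. Consider the real subspace
$$L=\{(\re(v_j/x_j))_{j\in J}\mid v\in T_xV\}\subseteq\RR^J.$$
By Tucker's theorem \cite{tuck}, there are vectors $\beta\in L$ and $\alpha\in L^\perp$ with nonnegative entries such that all entries of $\alpha+\beta$ are positive. Let $S$ be the support of $\alpha$. Then the support of $\beta$ is $J\setminus S$.

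Replacing $v$ by $iv$ shows that $\sum_{j\in S}\alpha_jv_j/x_j=0$ on $T_xV$. If $S\ne\emptyset$, the definition of $U$ now shows that $W_S$ is toral and that $x_S\in Y(W_S)$.

Choose $v\in T_xV$ with $\re(v_j/x_j)=-\beta_j$ for $j\in J$. The projection $V\to W_S$ is a submersion at $x$. By \eqref{graph}, the set $\{z\in V\mid z_S\in\TT^S\}$ is therefore a real manifold near $x$, and $v$ is tangent to it. Along a curve in this manifold with initial velocity $v$, the coordinates with $j\in J\setminus S$ enter $\DD$. So $X_S$ meets $U$, and hence $X_S$ is Zariski dense in $V$. Thus $S$ is essential, and it is nonempty by assumption.
\end{proof}

\section{Functionals that vanish on an ideal}
\label{sec4}

We now show that a bounded functional which annihilates an ideal only depends on finitely many derivatives along the zeros of that ideal in $\Delta$. The use of the Koszul complex goes back to H\"ormander \cite{hor1}.

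We need three standard facts.
\begin{itemize}
\item The $\bar\partial$-complex of forms with coefficients in $C^\infty(\Delta)$ is exact in positive degrees \cite{duf}.
\item If $p_1,\ldots,p_r$ are polynomials with common zero set $X\ne\emptyset$ in $\Delta$, then $\sum_i|p_i|^2\ge\varepsilon\dist(\cdot,X)^l$ on $\Delta$ for some $\varepsilon,l>0$. This is \L ojasiewicz's inequality \cite[Section 6]{bm}.
\item Given a compact semialgebraic set $X$ and an integer $k$, there is $K$ such that every distribution of order at most $k$ supported in $X$ is a sum of derivatives of order at most $K$ of measures on $X$. This is Schwartz's structure theorem \cite[Chapter III, \S9]{sch2}. It applies because the components of $X$ are regular in the sense of Whitney \cite[Theorem 6.10]{bm}.
\end{itemize}

\begin{prop}
\label{rep}
Let $I\ne0$ be an ideal of $R$ and let $X=Z(I)\cap\Delta$. There is an integer $K$ such that every $\|\cdot\|_1$-bounded linear functional $\Lambda$ on $R$ with $\Lambda(I)=0$ has the form
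\begin{equation}
\label{repeq}
\Lambda(g)=\sum_{|\gamma|\le K}\int_X\partial^\gamma g\,d\mu_\gamma
\end{equation}
for some finite complex Borel measures $\mu_\gamma$ on $X$.
\end{prop}

\begin{proof}
Let $\mathcal E=C^\infty(\Delta)$. Let $\mathcal A\subseteq\mathcal E$ consist of the functions that are holomorphic in $\DD^d$. Call an element of $\mathcal E$ \textit{flat} if all its derivatives vanish on $X$. The Taylor coefficients of elements of $\mathcal A$ decay rapidly. So $\|\cdot\|_1$ is a continuous norm on $\mathcal A$, and $\Lambda$ extends to a functional on $\mathcal A$ that vanishes on $I\mathcal A$.

\smallskip
\textit{First step: lifting cycles.}
Let $p_1,\ldots,p_r$ generate $I$. Let $\mathcal C$ be the exterior algebra over $\mathcal E$ on generators $\epsilon_1,\ldots,\epsilon_r$ of degree $-1$ and $d\bar z_1,\ldots,d\bar z_d$ of degree $1$. Let $D$ be the odd derivation with $D\epsilon_i=p_i$, $D(d\bar z_j)=0$ and $D=\bar\partial$ on $\mathcal E$. Then $D^2=0$.

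Since the $\bar\partial$-complex resolves $\mathcal A$, the inclusion into $\mathcal C$ of the Koszul complex of $p_1,\ldots,p_r$ over $\mathcal A$ induces an isomorphism in cohomology. In degree zero this means two things. Every cycle $c$ can be written as $c=F+Db$ with $F\in\mathcal A$, and every boundary in $\mathcal A$ lies in $I\mathcal A$. By the open mapping theorem for Fr\'echet spaces, $F$ can be chosen so that
\begin{equation}
\label{open}
\|F\|_1\le C\|c\|_{C^{k_0}},
\end{equation}
where $C$ and $k_0$ do not depend on $c$.

\smallskip
\textit{Second step: flat cycles are boundaries.}
On $\Delta\setminus X$ put $\omega=\sum_i\bar p_i\epsilon_i/\sum_i|p_i|^2$. The element $D\omega$ is even and closed, and $D\omega-1$ is nilpotent. So $\tau=\omega(D\omega)^{-1}$ satisfies $D\tau=1$. By \L ojasiewicz's inequality and Taylor's formula, multiplication by $\tau$ is a continuous operator on the flat elements of $\mathcal C$. For flat $\eta$ we have $D(\tau\eta)=\eta-\tau D\eta$.

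\smallskip
\textit{Conclusion.}
Let $g\in\mathcal A$ and $\psi\in\mathcal E$ be such that $g-\psi$ is flat. Then $\bar\partial\psi$ is flat and $c=\psi-\tau\bar\partial\psi$ is a cycle. The cycle $g-c$ is flat, so it is a boundary. If $F$ is as in \eqref{open}, then $g-F\in I\mathcal A$. Therefore
$$|\Lambda(g)|=|\Lambda(F)|\le C'\|\Lambda\|\,\|\psi\|_{C^k},$$
where $C'$ and $k$ depend only on $p_1,\ldots,p_r$.

So $\psi\mapsto\Lambda(g)$ is a well-defined $C^k$-bounded functional on the sum of $\mathcal A$ and the flat functions. It vanishes on the flat functions. By the Hahn--Banach theorem it extends to a distribution of order at most $k$ supported in $X$. The structure theorem gives \eqref{repeq}, since on polynomials every real derivative is a constant multiple of a complex one.
\end{proof}

\section{Peak polynomials}
\label{sec5}

In this section we construct polynomials that imitate a cut-off function on $Y(W)$, and that become small after multiplication by a power of the ideal of $W$.

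For a smooth function $\psi$ on $\TT^S$ we put $\partial_j\psi=(iz_j)^{-1}\partial\psi/\partial\theta_j$ if $j\in S$, and $\partial_j\psi=0$ otherwise. For polynomials in $z_S$ this is the usual derivative.

\begin{prop}
\label{peak}
Let $W\subseteq\CC^S$ be an irreducible toral variety of dimension $m$ with ideal $\mathfrak w$. Let $y\in Y(W)$ and let $K\ge0$. Then $y$ has a neighbourhood $B$ in $\TT^S$ such that for every $\varphi\in C_c^\infty(B)$ there are polynomials $F_\lambda\in\CC[z_S]$ with the following properties as $\lambda\to\infty$.
\begin{enumerate}
\item For $|\gamma|\le K$, $\partial^\gamma F_\lambda\to\partial^\gamma\varphi$ uniformly on $W\cap\TT^S$.
\item For all $\gamma$, $\partial^\gamma F_\lambda\to0$ uniformly on compact subsets of $\overline{\DD}^S\setminus\supp\varphi$.
\item For $w\in\mathfrak w^e$ we have $\|wF_\lambda\|_\infty=O(\lambda^{-e})$ and $\|wF_\lambda\|_1=O(\lambda^{m/2-e})$.
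\item If $W$ is a hypersurface whose logarithmic Gauss map has rank $\kappa=\kappa(W)$ at $y$, then $\|wF_\lambda\|_1=O(\lambda^{\kappa/2-e})$ for $w\in\mathfrak w^e$.
\end{enumerate}
\end{prop}

For claim (4) we need a lemma. Write $\|\psi\|_A$ for the $L^1$-norm of the Fourier transform of a function $\psi$ on $\RR^s$. This norm is unchanged by invertible affine substitutions and by multiplication with characters. For functions supported in a fixed small ball, it dominates the sum of the absolute values of the Fourier coefficients, up to a constant.

\begin{lem}
\label{slabs}
Let $\rho$ be a smooth real function whose Hessian has constant rank $\kappa$ near $\theta^0\in\RR^s$. If $\psi$ is smooth and supported in a sufficiently small ball around $\theta^0$, then $\|\psi e^{i\lambda\rho}\|_A=O(\lambda^{\kappa/2})$.
\end{lem}

\begin{proof}
By the constant rank theorem, $\nabla\rho=\Gamma\circ u$ near $\theta^0$, where $u$ is a submersion to $\RR^\kappa$ with connected fibres and $\Gamma$ is an immersion. The differential of $\theta\cdot\nabla\rho-\rho$ is $\theta\cdot d(\nabla\rho)$. So this function has the form $H\circ u$, and $\theta\cdot\partial_i\Gamma(u)=\partial_iH(u)$ for $i=1,\ldots,\kappa$. On a fibre of $u$ these are $\kappa$ independent affine equations. Hence, in a small ball, the fibres of $u$ are the intersections of the ball with affine subspaces of codimension $\kappa$.

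Choose $\eta\in C_c^\infty(\RR^\kappa)$ whose integer translates sum to $1$. Put $\psi_\nu=\psi\cdot\eta(\lambda^{1/2}u-\nu)$ for $\nu\in\ZZ^\kappa$. Only $O(\lambda^{\kappa/2})$ of these functions are nonzero.

Fix one of them, and pick a point $\theta_\nu$ of its support. Take orthogonal coordinates $(x_1,x_2)$ centred at $\theta_\nu$ in which the fibre through $\theta_\nu$ is $x_1=0$. Then $|x_1|\le C\lambda^{-1/2}$ on $\supp\psi_\nu$. Let $\ell_\nu$ be the Taylor polynomial of degree one of $\rho$ at $\theta_\nu$. Along $x_1=0$, the function $u-u(\theta_\nu)$ vanishes, and $\rho-\ell_\nu$ vanishes together with its gradient.

After the substitution $x_1=\lambda^{-1/2}x_1'$, the function $\psi_\nu e^{i\lambda(\rho-\ell_\nu)}$ is therefore supported in a fixed ball, and each of its derivatives is bounded independently of $\lambda$ and $\nu$. So $\|\psi_\nu e^{i\lambda\rho}\|_A=O(1)$, and we sum over $\nu$.
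\end{proof}

\begin{proof}[Proof of Proposition \ref{peak}]
Put $s=|S|$, and let $\rho$ be as in \eqref{graph}. By Lemma \ref{local}, we can choose a small ball $B$ around $\theta^0$, a ball $B_0\subseteq\RR^{s-m}$ around $\xi^0$ and $\varepsilon\in(0,1/2)$ such that all first partial derivatives of $\xi\cdot\rho$ lie in $[2\varepsilon,1/(2\varepsilon)]$ on $B$ for all $\xi\in B_0$.

Monomials are linearly independent on $B_0$. So there is $\beta\in C_c^\infty(B_0)$ with $\int\beta=1$ and $\int\xi^\gamma\beta(\xi)\,d\xi=0$ for $1\le|\gamma|\le K$. Define
$$h(x)=\int\beta(\xi)e^{i\xi\cdot x}\,d\xi,\qquad G_\lambda=\varphi\cdot h(\lambda\rho).$$
The function $h$ decreases rapidly and $h(x)=1+O(|x|^{K+1})$. Let $F_\lambda$ be the part of the Fourier series of $G_\lambda$ with frequencies in the cube $[\varepsilon\lambda,\lambda/\varepsilon]^S$. It is a polynomial in $z_S$ with $O(\lambda^s)$ terms, whose coefficients are bounded independently of $\lambda$.

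If $l\in\ZZ^S$ lies outside the cube and $\xi\in B_0$, then the gradient of $\lambda\xi\cdot\rho-l\cdot\theta$ has length at least a constant multiple of $\lambda+|l|$ on $B$. Its higher derivatives are $O(\lambda)$. Integration by parts shows that the $l$-th Fourier coefficient of $G_\lambda$ is $O((\lambda+|l|)^{-L})$ for every $L$. Hence
\begin{equation}
\label{error}
\|F_\lambda-G_\lambda\|_{C^k(\TT^S)}=O(\lambda^{-L})\qquad\text{for all }k,L.
\end{equation}

(1) The derivatives of $G_\lambda-\varphi$ of order at most $K$ vanish on $W\cap\TT^S$. Now use \eqref{error}.

(2) It suffices to prove uniform convergence near each point $\zeta\in\overline{\DD}^S\setminus\supp\varphi$. If $|\zeta_j|<1$ for some $j$, then $\partial^\gamma F_\lambda$ decays exponentially near $\zeta$, because every monomial of $F_\lambda$ has degree at least $\varepsilon\lambda$ in $z_j$.

Suppose that $\zeta\in\TT^S$. Let $E$ be a compact neighbourhood of $\zeta$ in $\TT^S\setminus\supp\varphi$. By \eqref{error}, $\partial^\gamma F_\lambda=O(\lambda^{-L})$ on $E$ for every $L$, while $\partial^\gamma F_\lambda=O(\lambda^{s+|\gamma|})$ on $\TT^S$. The Poisson measure of any point of $\DD^S$ close to $\zeta$ gives $E$ mass at least $1/2$. Since $\log|\partial^\gamma F_\lambda|$ is bounded above by its Poisson integral, $\partial^\gamma F_\lambda=O(\lambda^{(s+|\gamma|-L)/2})$ near $\zeta$.

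(3) On $\supp\varphi$ we have $|w|\le C|\rho|^e$. So $|wG_\lambda|\le C_L\lambda^{-e}(1+\lambda|\rho|)^{-L}$ for every $L$. By \eqref{error} and the maximum principle, $\|wF_\lambda\|_\infty=O(\lambda^{-e})$. The $s-m$ components of $\rho$ are part of a coordinate system, so the $L^2(\TT^S)$-norm of $wF_\lambda$ is $O(\lambda^{-e-(s-m)/2})$. The polynomial $wF_\lambda$ has $O(\lambda^s)$ terms, and the Cauchy--Schwarz inequality gives the second estimate.

(4) Now $\rho$ is a scalar function. Its Hessian has constant rank $\kappa$ near $\theta^0$, and $B_0$ is an interval of positive numbers bounded away from $0$. Write $w=w_0\rho^e$ with $w_0$ smooth on $B$. Integration by parts in $\xi$ gives
$$wG_\lambda=\lambda^{-e}\int i^e\beta^{(e)}(\xi)\,w_0\varphi\,e^{i\lambda\xi\rho}\,d\xi.$$
If $B$ is small enough, the claim follows from Lemma \ref{slabs} and \eqref{error}.
\end{proof}

\section{Closed submodules at a prime}
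\label{sec6}

We can now prove the result from which all our descriptions of closures follow.

Fix one of the two norms. For a prime ideal $\fp$ and an essential set $S$ we define an exponent $e_S$. If the norm is $\|\cdot\|_\infty$ or if $S=\emptyset$, put $e_S=1$. Otherwise put
$$e_S=\begin{cases}\lfloor\kappa(W_S)/2\rfloor+1&\text{if $W_S$ is a hypersurface in $\CC^S$},\\ \lfloor d_S/2\rfloor+1&\text{if it is not.}\end{cases}$$
For nonempty essential $S$ we have $d_S<|S|$ by Lemma \ref{local}. So in all cases
\begin{equation}
\label{ebound}
e_S\le\lfloor d_S/2\rfloor+1\le\lceil d/2\rceil.
\end{equation}

\begin{thm}
\label{mainprime}
Let $N$ be a closed submodule of $M$ and let $\bff\in M$ be such that $\fp=(N:\bff)$ is a proper prime ideal. Then there is an essential set $S$ for $\fp$ such that
$$\bff\notin(N+\fp_S^{e_S}M)_{(\fp)}.$$
\end{thm}

\begin{proof}
Suppose not. Then there is $c\notin\fp$ such that
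\begin{equation}
\label{assume}
c\bff\in N+\fp_S^{e_S}M\qquad\text{for all essential }S.
\end{equation}
Since $c\bff\notin N$, the empty set is not essential. In particular $\fp\ne0$. Let $g_0$ be as in Proposition \ref{cover}, and let $K$ be as in Proposition \ref{rep} for $I=\fp$.

For each essential $S$ choose $g_S\in\CC[z_S]\setminus\fp_S$ that vanishes on $\overline{Y_S}\setminus Y_S$; see Lemma \ref{local}. If $W_S$ is a hypersurface, we also require $g_S$ to vanish at the smooth points of $W_S$ where the logarithmic Gauss map has rank less than $\kappa(W_S)$.

Let $\Lambda$ be any bounded functional on $M$ that vanishes on $N$. For $b\in R$ define a functional on $R$ by $\Lambda_b(g)=\Lambda(gbc\bff)$. It is $\|\cdot\|_1$-bounded and it vanishes on $\fp$. So it has a representation \eqref{repeq} by measures $\mu_\gamma$ on $X$.

Fix an essential set $S$, a polynomial $g\in R$ and any such representation of $\Lambda_b$. Put $X'=\{x\in X\mid x_S\in Y_S\}$ and
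$$u(\psi)=\sum_{|\gamma|\le K}\int_{X'}\partial^\gamma(g\psi)\,d\mu_\gamma\qquad(\psi\in C^\infty(\TT^S)).$$

\smallskip
\textit{First step: $u$ vanishes near every $y\in Y_S$ with $g_S(y)\ne0$.}
Take $O$ from Lemma \ref{local} and $B\subseteq O$ from Proposition \ref{peak}. Let $\varphi\in C_c^\infty(B)$, and let $F_\lambda$ be the corresponding polynomials. Then
$$\Lambda_b(gF_\lambda)=u(F_\lambda)+\sum_{|\gamma|\le K}\int_{X\setminus X'}\partial^\gamma(gF_\lambda)\,d\mu_\gamma.$$
By claim (1) of Proposition \ref{peak}, $u(F_\lambda)\to u(\varphi)$. The projection of $X\setminus X'$ to $\CC^S$ lies in the compact set $\overline{\DD}^S\setminus O$. So the last sum tends to $0$ by claim (2).

By \eqref{assume}, we can write $c\bff\equiv\sum_iw_i\mathbf m_i$ modulo $N$, with $w_i\in\fp_S^{e_S}$ and $\mathbf m_i\in M$. Hence $|\Lambda_b(gF_\lambda)|\le C\sum_i\|w_iF_\lambda\|$. This tends to $0$ by claims (3) and (4) and the definition of $e_S$. Therefore $u(\varphi)=0$.

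\smallskip
\textit{Second step: $u(g_S^{K+1})=0$.}
Let $\chi\in C_c^\infty(\CC)$ be equal to $1$ near $0$, and put
$$\psi_\delta=g_S^{K+1}\bigl(1-\chi(g_S/\delta)\bigr).$$
The support of $\psi_\delta$ meets $\overline{Y_S}$ in a compact subset of $\{y\in Y_S\mid g_S(y)\ne0\}$. The first step and a partition of unity give $u(\psi_\delta)=0$.

We have $g_S^{K+1}-\psi_\delta=\delta^{K+1}H(g_S/\delta)$, where $H(\zeta)=\zeta^{K+1}\chi(\zeta)$. This difference is $O(\delta)$ in $C^K(\TT^S)$. So $u(g_S^{K+1})=0$.

\smallskip
\textit{Conclusion.}
Put $b'=bg_S^{K+1}$. Since $g$ was arbitrary, the second step says that
$$\Lambda_{b'}(g)=\sum_{|\gamma|\le K}\int_{X\setminus X'}\partial^\gamma(gg_S^{K+1})\,d\mu_\gamma\qquad\text{for all }g\in R.$$
By the Leibniz rule, $\Lambda_{b'}$ has a representation \eqref{repeq} by measures that give no mass to $X'$ and are absolutely continuous with respect to $\sum_\gamma|\mu_\gamma|$.

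Start with $b=1$ and apply this to each essential $S$ in turn. By Proposition \ref{cover}, for $b=\prod_Sg_S^{K+1}$ the functional $\Lambda_b$ is represented by measures concentrated on $X\cap Z(g_0)$. Hence $\Lambda_b(g_0^{K+1})=0$. In other words, $\Lambda(c'\bff)=0$ for
$$c'=c\Bigl(g_0\prod_Sg_S\Bigr)^{K+1}.$$
The polynomial $c'$ does not depend on $\Lambda$, and $N$ is closed. By the Hahn--Banach theorem, $c'\bff\in N$, so $c'\in\fp$. This is a contradiction, because no factor of $c'$ lies in $\fp$.
\end{proof}

\section{Proofs of Theorems \ref{thmb} and \ref{thmc}}
\label{sec7}

We first prove the statements for submodules and then translate them to matrices.

\begin{thm}
\label{vector}
Let $N$ be a submodule of $M$ and let $e=\lceil d/2\rceil$.
\begin{enumerate}
\item The $\|\cdot\|_\infty$-closure of $N$ is $\widetilde N$.
\item If $\bff\in\widetilde N$ and $c_iM\subseteq\widetilde N$ for $i=1,\ldots,e-1$, then $c_1\cdots c_{e-1}\bff$ lies in the $\|\cdot\|_1$-closure of $N$.
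\end{enumerate}
\end{thm}

\begin{proof}
Write $\overline N$ for the closure in the norm under consideration.

(1) By Remark \ref{remclosed}, $\overline N\subseteq\widetilde N$. Suppose that $\bff\in\widetilde N\setminus\overline N$. By Lemma \ref{assoc}, $\fp=(\overline N:b\bff)$ is a proper prime ideal for some $b$. By Proposition \ref{fibre}, $b\bff\in(N+\fp_SM)_{(\fp)}$ for every essential $S$. This contradicts Theorem \ref{mainprime}, applied to $\overline N$.

(2) Suppose that $\bff'=c_1\cdots c_{e-1}\bff\notin\overline N$. Choose $b$ such that $\fp=(\overline N:b\bff')$ is a proper prime ideal, and let $S$ be essential for $\fp$. After localization at $\fp$, Proposition \ref{fibre} gives $\bff\in N+\fp_SM$ and $c_iM\subseteq N+\fp_SM$. The second inclusion implies
$$c_i(N+\fp_S^jM)\subseteq N+\fp_S^{j+1}M\qquad\text{for all }j.$$
Hence $b\bff'\in(N+\fp_S^eM)_{(\fp)}$. By \eqref{ebound}, this contradicts Theorem \ref{mainprime}.
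\end{proof}

\begin{proof}[Proof of Theorems \ref{thmb} and \ref{thmc}]
Let $N$ be generated by the rows of $P_1,\ldots,P_m$. By Lemma \ref{dual}, a matrix satisfies condition (1) of Theorem \ref{thmb} iff its rows lie in $\widetilde N$. It lies in the closure of the left ideal iff its rows lie in the closure of $N$. So Theorem \ref{thmb} and claim (1) of Theorem \ref{thmc} follow from Theorem \ref{vector}. Claim (2) of Theorem \ref{thmc} was deduced from Theorem \ref{thmd} in Example \ref{mainex}.
\end{proof}

\begin{rem}
For an ideal $I$, the primes $\fp$ in the proof of Theorem \ref{vector} contain $I$. If $\dim Z(I)\le1$, then all $e_S$ are equal to $1$. So Pink's formula holds for all ideals of curves, in any number of variables.
\end{rem}

\section{Proofs of Theorems \ref{thmd} and \ref{thme}}
\label{sec8}

From now on the norm is $\|\cdot\|_1$. It remains to construct bounded functionals that detect multiplicities along a curved toral hypersurface.

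We use Littman's estimate \cite{lit}. Suppose that the Hessian of a smooth real function $\phi$ has rank at least $\kappa$ at $t^0$, and that $\chi$ is smooth with sufficiently small support around $t^0$. Then
\begin{equation}
\label{littman}
\Bigl|\int\chi(t)e^{i(l'\cdot t+l\phi(t))}\,dt\Bigr|\le C(1+|l|)^{-\kappa/2}
\end{equation}
for all real vectors $l'$ and real numbers $l$.

\begin{prop}
\label{closedpower}
If $q$ is irreducible and toral and $1\le k\le1+\kappa(q)/2$, then $(q^k)$ is closed.
\end{prop}

\begin{proof}
Let $g\notin(q^k)$. Write $g=q^jg'$ with $j<k$ and $q\nmid g'$. Since $q$ is toral, there is $y\in Z(q)\cap\TT^d$ at which $dq\ne0$, $g'\ne0$ and the logarithmic Gauss map has rank $\kappa(q)$. Use the coordinates \eqref{graph} near $y$. Then $\partial q/\partial\sigma\ne0$ at $y$.

Let $\chi\ge0$ be a nonzero smooth function with small support, and define
$$\Lambda(p)=\int\chi(t)\,\frac{\partial^{k-1}p}{\partial\sigma^{k-1}}\bigl(e^{it},e^{i\phi(t)}\bigr)\,dt\qquad(p\in R).$$
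The value of $\Lambda$ at the monomial with exponent $(l',l)$ is $(il)^{k-1}$ times the integral in \eqref{littman}. Since $k-1\le\kappa(q)/2$, these values are bounded. So $\Lambda$ is a bounded functional, and it vanishes on $(q^k)$.

The bounded functional $p\mapsto\Lambda(q^{k-1-j}p)$ also vanishes on $(q^k)$. Its value at $g$ is
$$(k-1)!\int\chi(t)\,\Bigl(g'\cdot\Bigl(\frac{\partial q}{\partial\sigma}\Bigr)^{k-1}\Bigr)\bigl(e^{it},e^{i\phi(t)}\bigr)\,dt,$$
which is nonzero if the support of $\chi$ is small enough. So $g$ is not in the closure of $(q^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmd}]
The ideal $I=(q_1^{k_1}\cdots q_r^{k_r})$ is the intersection of the ideals $(q_i^{k_i})$, and each of these has the form $(I:b)$. So $I$ is closed iff all $(q_i^{k_i})$ are closed. We may therefore assume that $I=(q^k)$ with $q$ irreducible.

If $q$ has a zero $a\in\DD^d$, then $\fn_a=0$ and $I_{(\fm_a)}=I$. So $I=\widetilde I$ is closed by Remarks \ref{remclosed} and \ref{remkrull}. Together with Proposition \ref{closedpower}, this proves $(2)\Rightarrow(1)$.

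Conversely, suppose that $q$ is stable and that $I$ is closed. Then $\fp=(I:q^{k-1})=(q)$. By Theorem \ref{mainprime}, there is an essential set $S$ such that
$$q^{k-1}\notin(I+\fp_S^{e_S}R)_{(\fp)}.$$
Since $q$ is stable, $S\ne\emptyset$. So $d_S<|S|$, which means that $q$ divides a nonzero element of $\CC[z_S]$. Hence $q\in\CC[z_S]$, the ideal $\fp_S$ is generated by $q$, and $Z(q)$ is the product of $W_S$ with an affine space. It follows that $q$ is toral and that $e_S=\lfloor\kappa(q)/2\rfloor+1$. Finally, $q^{k-1}\notin\fp_S^{e_S}$ gives $k\le e_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thme}]
Let $N$ be generated by the rows of $P_1,\ldots,P_m$. By Lemma \ref{dual}, we have to show that $\overline N=N'$, where
$$N'=\widetilde N\cap\bigcap_q(N+q^2M)_{((q))}$$
and $q$ runs through the irreducible toral polynomials with $\kappa(q)=2$.

For each such $q$ the ideal $(q^2)$ is closed by Proposition \ref{closedpower}. So every submodule $\{\bff\mid\langle\bff,\bfv\rangle\in(q^2)\}$ is closed. By Lemma \ref{dual} and Remark \ref{remclosed}, $N'$ is closed. Hence $\overline N\subseteq N'$.

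Suppose that $\bff\in N'\setminus\overline N$. By Lemma \ref{assoc}, we may assume that $\fp=(\overline N:\bff)$ is prime. Let $S$ be essential for $\fp$. If $e_S=1$, then $\bff\in(N+\fp_SM)_{(\fp)}$ by Proposition \ref{fibre}.

If $e_S>1$, then $2\le d_S<|S|\le3$. So $S=\{1,2,3\}$ and $\fp_S=\fp=(q)$ for an irreducible toral polynomial $q$. The definition of $e_S$ gives $\kappa(q)=2$ and $e_S=2$. Thus $\bff\in(N+\fp_S^2M)_{(\fp)}$ by the definition of $N'$.

In both cases $\bff\in(\overline N+\fp_S^{e_S}M)_{(\fp)}$. This contradicts Theorem \ref{mainprime}.
\end{proof}

\end{document}
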